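\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sW}{\mathsf W}
\newcommand{\elem}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\GL}{GL}

\title{Dense $2$-Modular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer matrix of rank $r$ is $2$-modular if all of its $r\times r$ minors lie between $-2$ and $2$.
We prove that, for every $r$, a $2$-modular matrix of full row rank $r$ with at least $\binom{r+1}{2}+4$ primitive, pairwise non-parallel columns is equivalent to a submatrix of one of two explicit matrices, apart from three exceptions that come from the root system $\sD_5$.
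The constant $4$ is best possible.
We also determine the maximum-sized $2$-modular matroids of every rank.
This confirms a conjecture of Oxley and Walsh for $r\ge 6$ and corrects it for $r=5$.
\end{abstract}

\maketitle

\section{Introduction}

The difficulty of an integer program is closely tied to the subdeterminants of its constraint matrix.
For a positive integer $\Delta$, an integer matrix of rank $r$ is called \emph{$\Delta$-modular} when all of its $r\times r$ minors lie between $-\Delta$ and $\Delta$.
Integer programs with $1$-modular, or \emph{unimodular}, constraint matrices reduce to linear programs, and Artmann, Weismantel, and Zenklusen~\cite{AWZ} found a strongly polynomial algorithm for the $2$-modular case.

A basic question about these matrices is how many nonzero, pairwise non-parallel columns they can have.
For $\Delta=1$, Heller~\cite{Heller} showed that the answer is $\binom{r+1}{2}$.
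For $\Delta=2$, Oxley and Walsh~\cite{OW} showed that it is $\binom{r+2}{2}-2=\binom{r+1}{2}+r-1$ when $r$ is sufficiently large.
Independently, Lee, Paat, Stallknecht, and Xu~\cite{LPSX} proved this formula for all $r\notin\{3,5\}$, and showed that exactly one more column is possible in ranks three and five.
We go beyond counting columns, and describe every $2$-modular matrix that exceeds Heller's bound by at least four.

Let $f_1,\dots,f_r$ be the standard basis of $\bZ^r$.
Figure~\ref{matrices} lists the matrices that we need.
The matrices $A_r$ and $A'_r$ are those of~\cite{OW}, and each has $\binom{r+2}{2}-2$ columns.
The matrices $W_5$ and $W_6$ have $20$ and $25$ columns.
Two matrices are \emph{equivalent} if they differ by left multiplication by a member of $\GL_r(\bZ)$ and by permuting and negating columns.
A column is \emph{primitive} if its entries have greatest common divisor one.

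\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
Matrix & Columns\\ \hline
$A_r$ & all $f_i$; \ all $f_i-f_j$ with $i<j$; \ $f_1+f_i$ for $i\ge2$\\
$A'_r$ & all $f_i$; \ all $f_i-f_j$ with $i<j$; \ $f_1+f_2$; \ $f_1+f_2-f_i$ for $i\ge3$\\
$W_5$ & $f_i\pm f_j$ for $i<j\le5$\\
$W_6$ & $f_i\pm f_j$ for $i<j\le5$; \ $f_6-f_i$ for $i\le5$
\end{tabular}
\caption{The four matrices. In $W_5$ and $W_6$, the first entry of each listed vector is to be replaced by half the sum of its entries.}
\label{matrices}
\end{figure}

\begin{theorem}\label{main}
Let $r$ be a positive integer, and let $A$ be a $2$-modular matrix of rank $r$ with $r$ rows whose columns are primitive and pairwise non-parallel.
If $A$ has at least $\binom{r+1}{2}+4$ columns, then either
\begin{enumerate}[$(i)$]
\item $A$ is equivalent to a submatrix of $A_r$ or $A'_r$, or
\item $A$ is equivalent to $W_5$, to $W_5$ with one column deleted, or to $W_6$.
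\end{enumerate}
\end{theorem}

The constant $4$ cannot be lowered for any $r\ge3$; see Proposition~\ref{sharp}.
Full row rank and primitivity are only normalizations, since one may discard dependent rows and divide each column by its greatest common divisor.

A matroid is \emph{$\Delta$-modular} if some $\Delta$-modular matrix represents it over $\bR$.
The following is the first part of Problem~1.2 in~\cite{OW}.

\begin{problem}\label{problem}
Find the largest simple $\Delta$-modular matroids of each rank.
\end{problem}

Let $T_r$ and $T'_r$ be the vector matroids of $A_r$ and $A'_r$.
Oxley and Walsh~\cite[Section 3]{OW} conjectured that, for $r\ge5$, no other simple rank-$r$ $2$-modular matroid has $\binom{r+2}{2}-2$ elements.
We settle this conjecture and solve Problem~\ref{problem} for $\Delta=2$.

\begin{theorem}\label{main matroids}
Up to isomorphism, the maximum-sized simple $2$-modular matroids of rank $r\ge2$ are
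\begin{enumerate}[$(i)$]
\item $U_{2,4}$ if $r=2$;
\item the ternary Dowling geometry, with $9$ elements, if $r=3$;
\item the seven $13$-element matroids of Proposition~\ref{low rank} if $r=4$;
\item $M(W_5)$, with $20$ elements, if $r=5$; and
\item $T_r$ and $T'_r$ if $r\ge6$.
\end{enumerate}
Moreover, there are exactly three simple rank-$5$ $2$-modular matroids with $\binom72-2$ elements, namely $T_5$, $T'_5$, and the single-element deletion of $M(W_5)$.
\end{theorem}

For comparison, Oxley, Vertigan, and Whittle~\cite{OVW} proved that $T_r$ is the unique maximum-sized near-regular matroid.
For $\Delta=3$ and large $r$, Paat, Walsh, and Xu~\cite{PWX} found the maximum size and three matroids attaining it.
Upper bounds for general $\Delta$ appear in~\cite{AS,GNW,KL,LPSX,PSWX,PGTM}.
We do not treat $\Delta\ge3$ here, nor the larger class, defined by four excluded minors, for which Oxley and Walsh also proved their bound.

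Our proof is an induction on the rank, and the only extremal result that it uses is Heller's.
It starts from a smallest independent set of columns whose sum is divisible by two, an idea taken from Lee et al.~\cite{LPSX}.
Versions of Lemma~\ref{doubled} and of the convexity argument in Lemma~\ref{convex} are also due to them, and related questions for minimal vectors of lattices were studied by Berg\'e~\cite{Berge}.
As observed in~\cite{GNW,PSWX}, contracting a non-unimodular set of columns lowers the determinant bound; in our case it leaves a unimodular matrix.
We study the columns that lie over each column of this contraction.

Section~\ref{preliminaries} contains preliminaries, and Section~\ref{max matroids} describes the extremal examples.
Section~\ref{roots} deals with matrices that contain the root system $\sB_3$ or most of $\sD_5$.
Sections~\ref{even sets} and~\ref{coextensions} develop the inductive step, and Section~\ref{large k} applies it in the case that produces the exceptions.
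Ranks three and four are treated in Section~\ref{small}, and Section~\ref{proofs} completes the proofs of Theorems~\ref{main} and~\ref{main matroids}.

\section{Preliminaries}\label{preliminaries}

Matroid terminology is as in~\cite{Oxley}, except that a minus sign between sets of vectors denotes vector subtraction.
Thus $X-X=\{u-v\colon u,v\in X\}$.

Let $\Lambda$ be a lattice of rank $r$.
Determinants of $r$-tuples of vectors are taken with respect to a basis of $\Lambda$, and a set of vectors is \emph{$2$-modular} if all of its determinants have absolute value at most two.
A \emph{system} in $\Lambda$ is a finite, spanning, $2$-modular set $V=-V$ of nonzero vectors of $\Lambda$.
It is \emph{unimodular} if its determinants lie in $\{0,\pm1\}$, and \emph{simple} if its vectors are primitive.
A simple system is \emph{maximal} if it lies in no larger simple system in $\Lambda$; by Cramer's rule, each simple system lies in a maximal one.
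We obtain $\si(V)$ by replacing each vector by the primitive vector in its direction.
Isomorphisms of systems are induced by isomorphisms of their lattices.

A \emph{flat} of $V$ is a subspace spanned by vectors of $V$, and a \emph{point} is a $1$-dimensional flat.
We write $\elem(V)$ for the number of points, and call
$$x(V)=\elem(V)-\binom{r+1}{2}$$
the \emph{excess} of $V$.
Heller's theorem says that $x(V)\le0$ if $V$ is unimodular.

For a flat $F$, let $\Lambda_F=\Lambda\cap F$.
Let $V|F=V\cap F$, and let $V/F$ be the image of $V\setminus F$ in $\Lambda/\Lambda_F$.
Since the determinant of a block-triangular matrix is the product of those of its blocks, $V|F$ and $V/F$ are systems in $\Lambda_F$ and $\Lambda/\Lambda_F$, and at least one of them is unimodular.
For $e\in V$, we write $V/e$ for $V/\bR e$, and we set $\delta(e)=\elem(V)-\elem(V/e)$.
Then
\begin{equation}\label{drop}
x(V/e)=x(V)+r-\delta(e).
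\end{equation}

An \emph{even set} is a non-empty linearly independent set whose sum lies in $2\Lambda$.
An independent subset of $V$ with span $F$ generates a sublattice of index at most two in $\Lambda_F$, and the index is two exactly when the subset contains an even set.

For the rest of this section, let $F$ be a flat containing an even set of $V$, and let $R=V/F$.
Then $R$ is unimodular.
The \emph{fibre} $S_p$ over $p\in R$ is the set of vectors of $V$ with image $p$.
As $S_{-p}=-S_p$, we count these two fibres only once, and we view $R$ as a simple matroid.
The points of $V$ outside $F$ then correspond to the members of the fibres.
The elements of a circuit of $R$ can be signed so that they sum to zero.
A \emph{gain} of the circuit is a sum of one vector from each of the corresponding fibres; it lies in $\Lambda_F$.
A set $U\subseteq\Lambda_F$ is \emph{compatible} if $U\cup(V|F)$ is $2$-modular in $\Lambda_F$, and a vector $g$ is compatible if $\{g\}$ is.

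\begin{lemma}\label{compatible}
Let $B\subseteq V$ map injectively to an independent set of $R$.
Then the vectors in $F$ of the form $v-u$, with $v\in V$ and $u$ an integer combination of $B$, form a compatible set.
In particular, every gain is compatible, and if $p_1,\dots,p_j$ are independent and $u_i\in S_{p_i}$, then $\bigcup_i(S_{p_i}-u_i)$ is compatible.
\end{lemma}
\begin{proof}
Extend $B$ so that it maps to a basis of $R$.
Up to sign, a determinant in $\Lambda_F$ of vectors $v-u$ equals the determinant in $\Lambda$ of $B$ together with the corresponding vectors $v$.
\end{proof}

A linear functional $\ell$ on $F$ is \emph{bounded} if $|\ell(g)|\le1$ for each compatible vector $g$.
Extend such an $\ell$ linearly to the span of $V$.
The \emph{width} of $p$, or of $S_p$, is $\max\ell(S_p)-\min\ell(S_p)$.
It does not depend on the extension.

\begin{lemma}\label{width}
Let $\ell$ be a bounded functional.
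\begin{enumerate}[$(i)$]
\item Each width is at most one, and the widths on a circuit sum to at most two.
If they sum to two, then the midpoints of the intervals spanned by the sets $\ell(S_p)$ on the signed circuit sum to zero.
\item The elements of width one are independent.
If they form a basis of $R$, then every other element has width zero and forms a triangle with two of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Differences within a fibre are compatible, so widths are at most one.
The values of $\ell$ on the gains of a circuit span a subinterval of $[-1,1]$.
Its length is the sum of the widths, and its midpoint is the sum of the midpoints.
This proves $(i)$, and $(ii)$ follows because every circuit of $R$ has at least three elements.
\end{proof}

\section{The Maximum-Sized Matroids}\label{max matroids}

We begin with a common description of $A_r$ and $A'_r$.
A \emph{pyramid} in a rank-$r$ lattice $\Lambda$ is a set $X$ of $r+2$ vectors such that $X-X$ generates $\Lambda$ and
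$$a+c=b+d$$
for some $a,b,c,d\in X$ that are distinct, except that $b=d$ is allowed.
Let $\bZ^X_0$ be the lattice of integer functions on $X$ with sum zero, and let $z\in\bZ^X_0$ be the formal sum $a+c-b-d$.
The natural map $\bZ^X_0\to\Lambda$ is onto, and $z$ generates its kernel.
Hence, up to translation and isomorphism, the only pyramids are
$$\{0,-f_1,f_1,\dots,f_r\}\quad\text{and}\quad\{0,f_1+f_2,f_1,\dots,f_r\}.$$
Up to sign, the primitive vectors of $X-X$ are the columns of $A_r$ or $A'_r$, respectively.
The only other nonzero vectors are $\pm2f_1$, in the first case.
Thus $X-X$ has excess $r-1$.
It is $2$-modular by~\cite[Lemmas 3.1 and 3.2]{OW} when restricted to its primitive vectors.

If $\{a,b,c,d\}\subseteq X_0\subseteq X$, then $z$ is supported on $X_0$, so
\begin{equation}\label{split}
\Lambda=\bZ(X_0-X_0)\oplus\bigoplus_{y\in X\setminus X_0}\bZ(y-a),
\end{equation}
where the first summand has rank $|X_0|-2$.
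We call a system $V$ \emph{standard} if $\si(V)\subseteq X-X$ for some pyramid $X$.

\begin{lemma}\label{paths}
Let $X$ be a pyramid, and let $J\subseteq X-X$ be an even set.
Write each member of $J$ in any way as $u-v$ with $u,v\in X$, and regard it as an edge $uv$.
Then these edges form two vertex-disjoint paths, one from $a$ to $c$ and one from $b$ to $d$, the second being trivial if $b=d$.
Their vertex set $X_0$ has size $|J|+2$, and $X_0-X_0$ has the same span as $J$.
\end{lemma}
\begin{proof}
As $J$ is independent, the edges form a forest on $X$, and $z$ has nonzero sum on some component of this forest.
As $J$ is even, the degree function is congruent to $0$ or $z$ modulo two.
The forest has a leaf, so it is congruent to $z$.
If $b=d$, the edges therefore form a path from $a$ to $c$, and this path must avoid $b$.
If $b\ne d$, each component contains an even number of $a,b,c,d$, so these vertices are split between two components as $\{a,c\}$ and $\{b,d\}$.
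A tree with at most two vertices of odd degree is a path.
The last assertion follows from~\eqref{split}.
\end{proof}

We next describe the exceptions.
Let $L_r$ be the lattice of vectors in $\bZ^r$ with even coordinate sum.
Let $\sD_r=\{\pm f_i\pm f_j\colon i<j\}$, regarded as a subset of $L_r$, and let $\sB_r=\sD_r\cup\{\pm f_1,\dots,\pm f_r\}$, regarded as a subset of $\bZ^r$.
Set
$$\sW_5=\sD_5\subseteq L_5\quad\text{and}\quad \sW_6=\sD_5\cup\{\pm(f_6-f_i)\colon i\le5\}\subseteq L_6.$$
The substitution in Figure~\ref{matrices} is an isomorphism from $L_r$ to $\bZ^r$, so these sets correspond to $W_5$ and $W_6$.
A system is \emph{exceptional} if it is isomorphic to a spanning subsystem of $\sW_5$ or $\sW_6$.

We regard $f_i-f_j$ and $f_i+f_j$ as positive and negative edges of a signed graph, and call the two together the \emph{digon} on $\{i,j\}$.
A basis of $\bR^r$ contained in $\sB_r$ has ordinary determinant $\pm2^t$, where $t$ is the number of cycles among its edges; these cycles are vertex-disjoint and negative~\cite{Zaslavsky}.
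A determinant in $L_r$ is half the ordinary one.

\begin{lemma}\label{exceptional}
The sets $\sW_5$ and $\sW_6$ are simple systems, with excess $5$ and $4$, respectively.
Neither has an even set of size less than four.
\end{lemma}
\begin{proof}
Three disjoint cycles on at most six vertices are three digons, and vertex $6$ is in no digon.
So both sets are $2$-modular.
In an even set, every vertex has even degree, so an even set of size less than four is a digon or a triangle.
Negating vectors does not affect evenness, and we can do this so that the sum is $0$ or $2f_i$.
The first contradicts independence, and $2f_i\notin2L_r$.
\end{proof}

\begin{proposition}\label{sharp}
For each $r\ge3$, there is a simple rank-$r$ $2$-modular matroid with $\binom{r+1}{2}+3$ elements that is not a restriction of $T_r$, $T'_r$, $M(W_5)$, or $M(W_6)$.
\end{proposition}
\begin{proof}
Take all $f_i$ and all $f_i-f_j$ with $i<j$, together with $f_1+f_2$, $f_1+f_3$, and $f_2+f_3$.
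Every negative cycle uses two of the vertices $1,2,3$, so this set is $2$-modular in $\bZ^r$.
It has three $4$-point lines with no common point.

Among four primitive vectors of a rank-$2$ lattice, two are congruent modulo two.
So each $4$-point line of a simple system contains an even set of size two.
By Lemmas~\ref{paths} and~\ref{exceptional}, the matroid $T_r$ has $r-1$ such lines, all through one point, while $T'_r$ has one, and $M(W_5)$ and $M(W_6)$ have none.
\end{proof}

\section{Extensions of Root Systems}\label{roots}

In this section we show that the presence of $\sB_3$ or $\sD_5$ keeps the excess small.
In the cube $\{0,1\}^s$, a \emph{ball} consists of a vertex and its neighbours, a \emph{face} is the vertex set of a $2$-dimensional face, and a \emph{tetrahedron} is a parity class of a $3$-dimensional face.

\begin{lemma}\label{cube}
If $S\subseteq\{0,1\}^s$ has Hamming diameter at most two, then $S$ is a subset of a ball, a face, or a tetrahedron.
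In the last two cases we may assume that $S$ is the whole face or tetrahedron.
\end{lemma}
\begin{proof}
Members of $S$ of opposite parity are adjacent.
If some parity occurs exactly once, then $S$ lies in a ball, and if both occur at least twice, then $S$ is a face.
If only one parity occurs, we may assume that $0\in S$.
The other members are then pairwise intersecting $2$-element sets, which form a star or a triangle.
So $S$ lies in a ball or is a tetrahedron.
\end{proof}

\begin{proposition}\label{root flats}
Let $V$ be a simple system with a flat $F$.
\begin{enumerate}[$(i)$]
\item If $\Lambda_F=\bZ^3$ and $V|F$ contains $\sB_3$, then $x(V)\le3$.
\item If $\Lambda_F=L_5$ and $V|F$ contains all but at most one point of $\sD_5$, then $x(V)\le3$ or $V$ is exceptional.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Phi$ be $\sB_3$ or $\sD_5$, as appropriate, let $s$ be its rank, and let $n$ be the rank of $R=V/F$.
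In both cases $V|F$ has an even set.

\begin{claim}\label{in Phi}
Every nonzero compatible vector $g$ is in $\Phi$. In particular, $V|F\subseteq\Phi$.
\end{claim}
\begin{proof}
For each $i$, the other indices can be covered by disjoint digons of $V|F$.
Together with $g$, these have determinant $\pm2g_i$ in $\Lambda_F$, so $|g_i|\le1$.
Suppose that $g$ has at least three nonzero entries.
If $s=5$, then it has four, so we may choose three whose complement carries a digon of $V|F$.
Of the three points $g_if_i-g_jf_j$ on the chosen indices, two are present in $V|F$.
These two, with $g$ and with the digon if $s=5$, have determinant $\pm3$ in $\Lambda_F$, a contradiction.
\end{proof}

Thus each coordinate is a bounded functional, and each fibre is a translate of a set as in Lemma~\ref{cube}.
Let $J_p$ be the set of coordinates in which $S_p$ has width one.

\begin{claim}\label{nested}
If $S_p$ is a face or a tetrahedron, and $q$ is in the same component of $R$ as $p$, then $J_q\subseteq J_p$.
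\end{claim}
\begin{proof}
Suppose that $i\in J_q\setminus J_p$, and take a circuit through $p$ and $q$.
Fix a vector in each of its fibres other than $S_p$, choosing the one in $S_q$ so that the resulting gains have nonzero $i$th entry.
These gains form a translate of $S_p$.
By~\ref{in Phi}, each has at most one nonzero entry in $J_p$, and each coordinate in $J_p$ takes the value zero on one of them.
So $S_p$ lies in a ball, a contradiction.
\end{proof}

Let $K$ be a component of $R$ of rank $n'$, and let $\Sigma=\sum_{q\in K}(|S_q|-1)$.
By Lemma~\ref{width}$(ii)$, each coordinate is in $J_q$ for at most $n'$ elements $q$ of $K$.
If some fibre over $K$ is a face, then only two coordinates occur, and $|S_q|-1\le\frac32|J_q|$, so $\Sigma\le3n'$.
Otherwise $|S_q|-1\le|J_q|$ for all $q\in K$, so $\Sigma\le3n'$ if $s=3$ or if some fibre over $K$ is a tetrahedron.
In the remaining case, $s=5$ and each fibre over $K$ lies in a ball.
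Distances in $L_5$ are even, so each fibre with more than one member has $|S_q|=|J_q|\le5$.
Hence $|S_q|-1\le\frac45|J_q|$, and $\Sigma\le4n'$.

Since $\binom{n+s+1}{2}=\binom{s+1}{2}+\binom{n+1}{2}+sn$, Heller's theorem gives
$$x(V)\le x(V|F)+\sum_{q}(|S_q|-1)-sn.$$
In case $(i)$, this is at most three.
In case $(ii)$, it is at most $x(V|F)-n\le5-n$.
So if $x(V)\ge4$, then either $n=0$ and $V\subseteq\sW_5$, or $n=1$, $V|F=\sD_5$, and the unique fibre consists of the five neighbours of a vertex of the cube.
In the latter case, after negating some of the $f_i$, we have $V\cong\sW_6$.
\end{proof}

\section{Smallest Even Sets}\label{even sets}

From now on, $V$ is a simple rank-$r$ system that is not unimodular, and $I=\{e_1,\dots,e_k\}$ is an even set of $V$ of minimum size.
Note that $k\ge2$.
Let $F$ be the span of $I$, let $R=V/F$, and let $n=r-k$.
We use coordinates on $F$ with respect to $I$.
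Then $\Lambda_F=\bZ^k\cup(\bZ+\half)^k$, and a determinant in $\Lambda_F$ is twice the determinant in these coordinates.
Since $I\subseteq V$,
\begin{equation}\label{minors}
\text{all minors of a compatible set, of every order, lie in $[-1,1]$.}
\end{equation}
In particular, each coordinate is a bounded functional.

A \emph{half-vector} is a vector in $\{\pm\half\}^k$.
An \emph{$e_i$-pair} is a subset $\{u,u+e_i\}$ of a fibre.
A \emph{square with sides $e_i$ and $e_j$} is a subset $u+\{0,e_i,e_j,e_i+e_j\}$ of a fibre, where $i\ne j$.
Let $n_i$ be the number of fibres containing an $e_i$-pair, and let $q_i$ be the number of squares with $e_i$ as a side.
Let $\delta_i$ be the value of $\delta(e_i)$ computed in $V|F$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[$(i)$]
\item Each vector of $V|F$ is some $\pm e_i$ or is a half-vector.
\item The difference of two vectors in a fibre is a half-vector, or is a $\{0,\pm1\}$-vector with at most two nonzero entries.
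\item A fibre contains at most two $e_i$-pairs, and if it contains two, then they form a square.
\item $\delta(e_i)=\delta_i+n_i+q_i$, and $n_i\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{minors}, a compatible vector is a half-vector or a $\{0,\pm1\}$-vector.
If $v\in V|F$ is of the second kind and has support $P$, then $\{v\}\cup\{e_i\colon i\notin P\}$ is an even set, so $|P|=1$.
If a nonzero difference $u-u'$ in a fibre is of the second kind and has support $P$, then $\{u,u'\}\cup\{e_i\colon i\notin P\}$ is an even set, so $|P|\le2$.
This proves $(i)$ and $(ii)$.

Let $\{u,u+e_i\}$ and $\{u',u'+e_i\}$ be distinct pairs in one fibre.
Applying $(ii)$ to $u-u'\pm e_i$ shows that $u-u'=\pm e_j$ for some $j\ne i$.
Three vectors cannot have all of their differences of this form, so $(iii)$ holds.
Two points outside $F$ become parallel in $V/e_i$ exactly when they form an $e_i$-pair, and $n_i\le n$ by Lemma~\ref{width}$(ii)$.
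This gives $(iv)$.
\end{proof}

When $k=4$, we also use the basis
\begin{equation}\label{change}
f_1=\half(e_1+e_2),\ \ f_2=\half(e_1-e_2),\ \ f_3=\half(e_3+e_4),\ \ f_4=\half(e_3-e_4).
\end{equation}
In this basis, $\Lambda_F=L_4$, and the vectors $\pm e_i$ together with all half-vectors form $\sD_4$.
When $k=2$, we define $f_1$ and $f_2$ in the same way; they form a basis of $\Lambda_F$.

\begin{lemma}\label{small flats}
If $k\le3$, then $x(V|F)\le1$ and each $\delta_i\le3$.
If $k=4$, then either
\begin{enumerate}[$(a)$]
\item $V|F=\sD_4$, $x(V|F)=2$, and each $\delta_i=5$; or
\item $x(V|F)\le1$ and each $\delta_i\le4$.
In this case, if $\delta_1=\delta_2=4$, then $V|F$ omits just one point of $\sD_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The half-vectors span $2^{k-1}$ points, which gives the bounds on $x(V|F)$ and settles the case $k=2$.
For $k\ge3$, negating the $i$th coordinate matches these points into $2^{k-2}$ couples, and $\delta_i-1$ is the number of couples contained in $V|F$.
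If $k=4$ and $\delta_i=4$, then all omitted points lie in one couple.
No couple for $i=1$ is a couple for $i=2$, so the last assertion follows.
\end{proof}

\begin{lemma}\label{doubled}
Let $e\in V$.
If $k\ge3$, then $V/e$ is simple, and each of its vectors has either one preimage in $V$ or two preimages differing by $e$.
If $k\ge5$, then $\delta(e)\le r$.
\end{lemma}
\begin{proof}
If $k\ge3$, then any two independent vectors of $V$ generate all lattice vectors in their span.
This gives the first assertion.
Call a point of $V/e$ \emph{doubled} if it has two preimages; there are $\delta(e)-1$ such points.

Suppose that $\delta(e)>r$.
Then some doubled points form a circuit $C$, with a relation $\sum c_pp=0$ whose integer coefficients have no common factor.
For each choice of preimages $\tilde p$, we have $\sum c_p\tilde p=\gamma e$ for an integer $\gamma$.
If $\gamma\ne0$, then the preimages are independent, and $e$ has order $|\gamma|$ modulo the lattice that they generate.
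So $|\gamma|\le2$.
The largest and smallest values of $\gamma$ differ by $\sum|c_p|\ge|C|\ge3$.
Hence $|C|\le4$, and some choice has $|\gamma|=2$.
These preimages contain an even set, so $k\le4$.
\end{proof}

\begin{lemma}\label{convex}
If $V$ is maximal and $k=2$, then $V|F=\sB_2$.
If, in addition, there is a square, then $V$ has a flat as in Proposition~\ref{root flats}$(i)$.
\end{lemma}
\begin{proof}
By multilinearity, the convex hull of $V$ is $2$-modular.
So $V$ contains every primitive lattice vector in this hull.
These include $f_1$, $f_2$, and the centre $f_3$ of any square.
The square itself is $\{f_3\pm f_1,f_3\pm f_2\}$, and $f_1,f_2,f_3$ generate all lattice vectors in their span.
\end{proof}

\section{Single-Element Coextensions}\label{coextensions}

We now show how to recover a pyramid for $V$ from a pyramid for $V/e_1$.
The first lemma lets us recognize pyramids.

\begin{lemma}\label{recognize}
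Let $Z$ be a set of $k+2$ vectors in a rank-$k$ lattice generated by $Z-Z$, and let $U$ be a set of primitive vectors.
Suppose that $U\cup(Z-s_1)\cup(Z-s_2)\cup(Z-s_3)$ is $2$-modular for all $s_1,s_2,s_3\in Z$.
Then $Z$ is a pyramid, and $U\subseteq Z-Z$.
\end{lemma}
\begin{proof}
Identify the lattice with $\bZ^Z_0/\bZ z$, where $z$ is primitive.
For $P\subseteq Z$, write $z(P)$ for the sum of $z$ over $P$.
Given a partition of $Z$ into two or three non-empty parts, choose a spanning star in each part and take the corresponding difference vectors.
With two parts, one of them $P$, these vectors have determinant $\pm z(P)$.
So the positive entries of $z$ sum to at most two.
As the members of $Z$ are distinct and $z$ is primitive, $Z$ is a pyramid.

Let $g\in\bZ^Z_0$ represent a member of $U$.
With three parts, two of them $P$ and $P'$, the determinant of the stars together with $g$ gives
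$$|z(P)g(P')-z(P')g(P)|\le2.$$
Let $Y^+$ and $Y^-$ be the subsets of $Z\setminus\{a,b,c,d\}$ on which $g$ is positive and negative, and let $\pi=g(Y^+)$ and $\nu=-g(Y^-)$.
Taking $P=\{a,c\}$ and $P'=Y^{\pm}$ shows that $\pi,\nu\le1$.
Taking $P=\{a\}\cup Y^-$ and $P'=\{c\}\cup Y^+$, and using symmetry, we get
$$|g(a)-g(c)|+\pi+\nu\le2\quad\text{and}\quad|g(b)-g(d)|+\pi+\nu\le2.$$
When $b=d$, the second inequality follows from the first.

Suppose that $\pi+\nu>0$.
By negating $g$ and adding a multiple of $z$, we may assume that $\pi=1$ and $\max(g(a),g(c))=0$.
If $\nu=1$, then $g(a)=g(c)=0$ and $g(b)=g(d)$, so $g$ vanishes on $\{a,b,c,d\}$.
If $\nu=0$, then one of $g(\{a,c\})$ and $g(\{b,d\})$ is $0$ and the other is $-1$, and the inequalities show that $g$ has just one nonzero entry on $\{a,b,c,d\}$.
In both cases, $g\in Z-Z$.

Finally, suppose that $\pi=\nu=0$.
If $b=d$, then $g=\pm(b-a)$ by primitivity.
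Otherwise, $g=\lambda(b-a)+\mu(d-a)$ for coprime integers $\lambda$ and $\mu$ with $|\lambda\pm\mu|\le2$.
Thus $|\lambda|,|\mu|\le1$, and again $g\in Z-Z$.
\end{proof}

We say that $V/e_i$ is \emph{aligned} if it is standard with respect to a pyramid $X$ that has a $(k+1)$-element subset $X_0\supseteq\{a,b,c,d\}$ for which $X_0-X_0$ spans the image of $F$.

\begin{proposition}\label{lift}
Suppose that $V/e_1$ is aligned and $q_1=0$.
Let $h=x(V)-x(V|F)$.
\begin{enumerate}[$(i)$]
\item If $h\ge2$ and $n_1<n$, then at least two fibres have $k+2$ members.
\item If $h\ge3$, then $V$ is standard.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $X$ and $X_0$ as in the definition, translated so that $0\in X_0$, and let $Y=X\setminus X_0$.
Then $|Y|=n$.
The vectors of $V\setminus F$ have primitive images in $V/e_1$, so these images have the form $\pm(y-u)$ with $y\in Y$ and $u\in X\setminus\{y\}$.
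Call such a pair $\{y,u\}$ \emph{missing} if $y-u\notin V/e_1$, and let $m$ be the number of missing pairs.
Then
$$\elem(V)=\elem(V|F)+\binom n2+n(k+1)-m+n_1,$$
so $h=n_1-m$.
Under the hypothesis of either $(i)$ or $(ii)$, we therefore have
$$n_1\ge m+2\quad\text{and}\quad m\le n-3.$$

By~\eqref{split}, $R$ is the cycle matroid of a simple graph $G$ on $Y\cup\{\rho\}$, where $\rho$ arises by identifying the members of $X_0$.
This graph has $n+1\ge4$ vertices and at most $n-3$ non-adjacent pairs.
A separating set of size at most two would give at least $n-2$ such pairs, so $G$ is $3$-connected.

Let $\ell$ extend the first coordinate, and measure widths using $\ell$.
Let $D$ be the set of $n_1$ edges whose fibres contain an $e_1$-pair; these have width one.
For each missing pair, mark one of its members in $Y$.
At most $m$ vertices are marked, and the unmarked vertices of $Y$ are pairwise adjacent.
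If $y\in Y$ is unmarked, then the fibre over $y\rho$ maps onto $y-X_0$.
Since $X_0-X_0$ generates $\Lambda_F/\bZ e_1$, two members of this fibre differ by a half-vector.
So $y\rho$ has positive width.

\begin{claim}\label{balanced}
Each edge of $G[Y]$ has width zero, and $\ell$ vanishes on the gains of every cycle of $G[Y]$.
\end{claim}
\begin{proof}
If $D$ is a matching, then two of its edges have no marked end.
These lie on a cycle with a further edge joining $\rho$ to an unmarked vertex, contrary to Lemma~\ref{width}$(i)$.
So $D$ has two edges $\sigma u$ and $\sigma v$ with a common end $\sigma$.

Let $H$ be the $2$-connected graph obtained from $G$ by deleting $\sigma$.
Each path from $u$ to $v$ in $H$ forms a cycle with $\sigma u$ and $\sigma v$.
By Lemma~\ref{width}$(i)$, its edges have width zero, and the sum of $\ell$ along it does not depend on the path.
Every edge of $H$ lies on such a path.
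Also, every cycle of $H$ can be joined to $u$ and $v$ by two disjoint paths, and is thus the difference of two paths from $u$ to $v$.
So the claim holds with $H$ in place of $G[Y]$.
At least $n-m\ge3$ edges at $\rho$ have positive width, so $\sigma=\rho$.
\end{proof}

By~\ref{balanced}, the fibres over the edges of $G[Y]$ are single vectors, and they sum to zero around each cycle.
Hence each $y\in Y$ has a preimage $\tilde y\in\Lambda$ such that the fibre over each edge $yy'$ is $\{\tilde y-\tilde y'\}$.
Write the fibre over $y\rho$ as $\tilde y-Z_y$, where $Z_y\subseteq\Lambda_F$ is empty if $y\rho$ is not an edge.
The union $Z$ of the sets $Z_y$ maps into $X_0$.

All edges of $D$ meet $\rho$, and at least $n_1-m=h$ of them have an unmarked other end $y$.
For each such $y$, the set $Z_y$ maps onto $X_0$ and contains one $e_1$-pair, so $|Z_y|=k+2$.
This proves $(i)$.
Now assume that $h\ge3$, and let $y_1,y_2,y_3$ be three such vertices.

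\begin{claim}\label{same}
$Z=Z_{y_1}=Z_{y_2}=Z_{y_3}$.
\end{claim}
\begin{proof}
Let $s\in Z_y$ and $s'\in Z_{y'}$, and let $u\in Z_{y_i}$ where $y_i\notin\{y,y'\}$.
Apply Lemma~\ref{compatible} to the set consisting of $\tilde y-s$, $\tilde y_i-u$, and the vectors over a path from $y$ to $y'$ in $G[Y]$ that avoids $y_i$.
This shows that
\begin{equation}\label{two gains}
\{s-s'\}\cup(Z_{y_i}-u)\ \text{is compatible.}
\end{equation}
In particular, each coordinate varies by at most one on $Z$.

Suppose that $|Z|>k+2$.
Then $Z$ contains two sets of the form $\{u,u+e_1\}$.
They have the same first coordinates, so they differ by one in some other coordinate, say the second.
Project onto the first two coordinates.
After a translation, $Z$ maps into $\{0,1\}^2\cup\{(\half,\half)\}$ and covers all four corners.
Each $Z_{y_i}$ contains an $e_1$-pair and attains both extreme values of the second coordinate, because it maps onto $X_0$.
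So it covers three corners, and hence both ends of a diagonal.

The two diagonals have determinant $\pm2$.
By~\eqref{minors} and~\eqref{two gains}, the three sets $Z_{y_i}$ therefore cover the same diagonal.
The ends of the other diagonal come from some $s\in Z_y$ and $s'\in Z_{y'}$.
Choosing $y_i\notin\{y,y'\}$ now contradicts~\eqref{two gains}.
\end{proof}

The set $Z-Z$ contains $e_1$ and maps onto $X_0-X_0$, so it generates $\Lambda_F$.
By~\ref{same} and Lemma~\ref{compatible}, we may apply Lemma~\ref{recognize} with $U=V|F$.
Thus $Z$ is a pyramid in $\Lambda_F$, and $V|F\subseteq Z-Z$.
Then $Z\cup\{\tilde y\colon y\in Y\}$ is a pyramid in $\Lambda$ whose difference set contains $V$.
\end{proof}

When $k\ge3$, alignment is automatic.

\begin{lemma}\label{aligned}
If $k\ge3$ and $V/e_i$ is standard, then $V/e_i$ is aligned, and $e_i$ is a side of every square.
\end{lemma}
\begin{proof}
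By Lemma~\ref{doubled}, $V/e_i\subseteq X-X$ for some pyramid $X$.
The image $J$ of $I\setminus\{e_i\}$ is an even set, so Lemma~\ref{paths} supplies $X_0$.
A square without the side $e_i$ maps injectively into $\pm(y-X_0)$ for some $y\in X\setminus X_0$.
Then $X_0$ contains a parallelogram with sides in $J$, and its vertices must be $a,b,c,d$.
So a member of $J$ can be written as an edge between $\{a,c\}$ and $\{b,d\}$, contrary to Lemma~\ref{paths}.
\end{proof}

\section{The Case Without Even Pairs}\label{large k}

This section carries out the inductive step when $k\ge3$.

\begin{proposition}\label{no pairs}
Suppose that $k\ge3$ and $x(V)\ge4$.
Suppose also that $V/e$ is standard whenever $e$ lies in an even set of size $k$ and $\delta(e)\le r$.
Then $V$ is standard or exceptional.
\end{proposition}
\begin{proof}
Assume that $V$ is neither.
By Lemma~\ref{aligned},
\begin{equation}\label{sides}
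\text{if $\delta(e_i)\le r$, then $V/e_i$ is aligned and $e_i$ is a side of every square.}
\end{equation}

\begin{claim}
$k\le4$.
\end{claim}
\begin{proof}
Suppose that $k\ge5$.
By Lemma~\ref{doubled} and~\eqref{sides}, there are no squares, and $V/e_1$ is aligned.
Applying Lemma~\ref{doubled} and~\eqref{drop} to $V|F$ gives $x(V|F)\le x((V|F)/e_1)$.
Now $(V|F)/e_1$ lies in $X_0-X_0$, which has excess $k-2$.
The two paths of Lemma~\ref{paths} have $k-1$ edges in total, and so have at least $k-3$ pairs of consecutive edges.
These give distinct points $\pm e_i\pm e_j$ of $X_0-X_0$, none of which is a point of $(V|F)/e_1$, by Lemma~\ref{basic}$(i)$.
Hence $x(V|F)\le1$, and $V$ is standard by Proposition~\ref{lift}$(ii)$, a contradiction.
\end{proof}

\begin{claim}\label{matching}
No two squares have a common side.
\end{claim}
\begin{proof}
Two such squares lie in different fibres, by Lemma~\ref{basic}$(iii)$.
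So any diagonal of one forms a compatible set with any diagonal of the other.
The vectors $e_i+e_j$ and $e_i-e_j$ violate~\eqref{minors}, so no two squares have the same two sides.
Thus each $q_i\le k-1$.

Suppose that one square has sides $e_1,e_2$ and another has sides $e_1,e_3$.
Then $\delta(e_3)>r$ by~\eqref{sides}, so $\delta_3\ge2$ by Lemma~\ref{basic}$(iv)$.
Hence $V|F$ contains a half-vector, which we may take to be $\half\sum e_i$ after changing signs.
With $e_1-e_2$ and $e_1-e_3$, it gives a minor of absolute value $\frac32$, contrary to~\eqref{minors}.
\end{proof}

\begin{claim}
$k=4$ and $V|F=\sD_4$.
\end{claim}
\begin{proof}
Suppose not.
By Lemmas~\ref{basic} and~\ref{small flats}, $x(V|F)\le1$, $\delta_i\le k$, and $\delta(e_i)\le r+q_i$ for each $i$.
If there is no square, then $V$ is standard by~\eqref{sides} and Proposition~\ref{lift}$(ii)$.
So we may assume that some square has sides $e_1,e_2$.
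Then $q_3>0$ by~\eqref{sides}.
By~\ref{matching}, $k=4$ and there is a square with sides $e_3,e_4$.
Now $\delta(e_i)>r$ and $q_i=1$ for all $i$, so each $\delta_i=4$.
By Lemma~\ref{small flats}, $V|F$ omits just one point of $\sD_4$.

For some signs $\alpha$ and $\beta$, both $\half(1,-\alpha,1,-\beta)$ and $\half(1,-\alpha,-1,\beta)$ therefore lie in $V|F$.
Together with $e_1+\alpha e_2$ and $e_3+\beta e_4$, they give a minor of absolute value two.
So the two squares lie in the same fibre.
If their centres are $o$ and $o'$, then the differences between their members are the vectors $o-o'+v$ with $v$ a half-vector.
One of these has no zero entry.
By Lemma~\ref{basic}$(ii)$, it is a half-vector, and hence so are all of them.
Thus $o=o'$.
Using~\eqref{change} and setting $f_5=o$, we see that the fibre contains $f_5\pm f_i$ for all $i\le4$.
This contradicts Proposition~\ref{root flats}$(ii)$.
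\end{proof}

Give $F$ the inner product in which $I$ is orthonormal.
Call the $24$ vectors of $\sD_4$ \emph{roots}, and call the $24$ vectors $\pm e_i\pm e_j$ \emph{long}.
In the basis~\eqref{change}, the long vectors are $\pm2f_i$ and $\pm f_1\pm f_2\pm f_3\pm f_4$.
The isometry group of $\sD_4$ is the Weyl group of type $\mathsf F_4$, which is transitive on the roots and on the long vectors (see~\cite[Chapter 4]{CS}).
In particular, each root can play the part of $e_1$, with the same flat $F$; the first coordinate is then the inner product with that root.
By Lemma~\ref{basic}$(ii)$, every nonzero difference within a fibre is a root or is long.
Call a fibre \emph{large} if it has two non-parallel long differences.

\begin{claim}\label{large}
At most one fibre is large.
Each fibre with at least six members is large and, after an isometry, lies in $\{o\pm f_i\colon i\le4\}$ for some vector $o$.
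\end{claim}
\begin{proof}
No two non-parallel long vectors form a compatible set.
Indeed, we may take them to be $2f_1$ and either $2f_2$ or $f_1+f_2+f_3+f_4$.
Adding $f_3\pm f_4$ in the first case, or $f_2-f_3$ and $f_3-f_4$ in the second, gives a determinant of absolute value four or three in $L_4$.
By Lemma~\ref{compatible}, at most one fibre is large.

An equilateral set in $\bR^4$ has at most five members, so a fibre with at least six has a long difference.
We may assume that it contains $o\pm f_1$.
By Lemma~\ref{compatible} again, every other member differs from each of these two by a root, and is therefore $o\pm f_i$ for some $i\ge2$.
Any six of these eight vectors include two opposite pairs, so the fibre is large.
\end{proof}

\begin{claim}\label{every root}
For each choice of the root $e_1$, either $q_1>0$ or $n_1=n$.
\end{claim}
\begin{proof}
Otherwise $\delta(e_1)=5+n_1\le r$, so $V/e_1$ is aligned.
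As $x(V)-x(V|F)\ge2$, Proposition~\ref{lift}$(i)$ gives two fibres with six members, contrary to~\ref{large}.
\end{proof}

We have $n\ge1$, since $x(V|F)=2$.
So by~\ref{every root}, some fibre has at least two members.
Let $S$ be such a fibre, chosen to be large if possible.
We show that every root $e_1$ that is not orthogonal to $S-S$ belongs to $S-S$.
If $q_1>0$, then a square with side $e_1$ lies in a large fibre, which must be $S$.
If $n_1=n$, then by Lemma~\ref{width}$(ii)$, every fibre of positive width contains an $e_1$-pair.

Some root is not orthogonal to $S-S$, and $\sD_4$ is irreducible.
Hence $S-S$ contains all $24$ roots, so $|S|\ge6$.
By~\ref{large}, we may assume that $S\subseteq\{o\pm f_i\colon i\le4\}$.
Omitting any two of these eight vectors would remove a root from $S-S$, so $|S|\ge7$.
Setting $f_5=o$, we obtain a contradiction to Proposition~\ref{root flats}$(ii)$.
\end{proof}

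\section{Ranks Three and Four}\label{small}

In these ranks the largest excess turns out to be three, so a separate argument is needed.

\begin{proposition}\label{low rank}
Let $V$ be a maximal simple system with $x(V)=3$.
If $r=3$, then $V\cong\sB_3$.
If $r=4$, then $V$ is isomorphic to one of the following, where we list vectors up to sign:
\begin{enumerate}[$(a)$]
\item the columns of $A_4$ or of $A'_4$;
\item $\sD_4\cup\{2f_1\}$, in $L_4$;
\item $\sB_3\cup(f_4+S)$, in $\bZ^4$, where $S\subseteq\{0,1\}^3$ is a ball, a face, or a tetrahedron;
\item all $f_i$, all $f_1\pm f_j$ with $j\ge2$, and $f_2+f_3$, $f_2-f_4$, $f_3-f_4$, in $\bZ^4$.
\end{enumerate}
These seven sets are systems, and their matroids are pairwise non-isomorphic.
\end{proposition}
\begin{proof}
Lemma~\ref{small flats} shows that $k<r$.
If $k=2$, then a fibre with no square has at most four members, since it has at most three images in $V/e_1$.
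So if $r=3$, then the unique fibre contains a square, and $V\cong\sB_3$ by Lemma~\ref{convex}.
Now let $r=4$.

Suppose that $k=3$.
The unique fibre has at least six members, and splits into two classes modulo $\bZ^3$.
By Lemma~\ref{basic}$(ii)$, each class has at most four members, and no coordinate varies on both classes.
So we may assume that the classes are an $e_1$-pair and a square with sides $e_2,e_3$, and that $V|F$ contains every half-vector.
As widths are at most one, the classes have a common centre $f_4$.
Writing $e_1=2f_1$, $e_2=f_2+f_3$, and $e_3=f_2-f_3$ gives $(b)$.

Suppose that $k=2$.
If there is a square, then Lemma~\ref{convex},~\ref{in Phi}, and Lemma~\ref{cube} give $(c)$.
Otherwise, the nine points outside $F$ lie in three fibres, over a triangle of $R$.
For a fibre with two, three, or four members, the widths in the two coordinates sum to at least $1$, $\frac32$, or $2$, respectively.
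By Lemma~\ref{width}$(i)$, the total is at most four, so the fibres have sizes $4$, $4$, and $1$.
Each $4$-element fibre has both widths equal to one and is not a square.
So it is $o_j+Z_j$, for $j\in\{1,2\}$, where $Z_j$ is either $\{\pm\half e_1,\pm\half e_2\}$, or consists of $0$ and three of $\pm f_1,\pm f_2$.
By Lemma~\ref{width}$(i)$, with suitable signs, the third fibre is $\{o_1-o_2\}$.
Thus $o_1-o_2\in\Lambda$, so $Z_1$ and $Z_2$ are of the same kind.
The first kind gives $A'_4$.
For the second, $\{2f_1,2f_2\}$ is not compatible, so we may assume that $Z_1=\{0,\pm f_1,f_2\}$ and $Z_2=\pm Z_1$.
The two signs give $A_4$ and $(d)$.

The set in $(b)$ is $\sD_5/(f_1-f_5)$.
In $(c)$, all nonzero differences of $S$ lie in $\sB_3$, so each determinant reduces to one of $\sB_3$.
The signed graph of $(d)$ has no two disjoint cycles.
So all seven sets are systems.

The matroid of $(b)$ has no $4$-point line, and $T'_4$ has one.
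Each of $T_4$ and $(d)$ has three, through a common point; contracting this point and simplifying gives $M(K_4)$ and the rank-$3$ whirl, respectively.
Each matroid in $(c)$ has a unique $9$-point plane, which contains three $4$-point lines with no common point.
The other four points are coplanar only for the face.
For the ball, but not for the tetrahedron, two of these four points are collinear with the intersection of two of those lines.
\end{proof}

\section{The Proofs of the Main Results}\label{proofs}

We first prove Theorem~\ref{main} in the language of systems.

\begin{theorem}\label{restatement}
Every simple system with excess at least four is standard or exceptional.
\end{theorem}
\begin{proof}
Let $V$ be a counterexample of least rank $r$.
We may assume that $V$ is maximal.
By Heller's theorem, $V$ is not unimodular, so the notation of Section~\ref{even sets} applies.
By~\eqref{drop} and the choice of $r$,
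\begin{equation}\label{induction}
\text{if $\delta(e)\le r$, then $x(V/e)\ge4$ and $\si(V/e)$ is standard or exceptional.}
\end{equation}

\begin{claim}
$k=2$.
\end{claim}
\begin{proof}
Suppose that $k\ge3$.
By Proposition~\ref{no pairs} and~\eqref{induction}, some $e$ in an even set of size $k$ is such that $V/e$ is exceptional and has excess at least four.
As $V/e$ has an even set of size $k-1$, Lemma~\ref{exceptional} gives $k\ge5$.

The number of doubled points of $V/e$ is $\delta(e)-1=x(V)+r-1-x(V/e)$.
If $r=6$, this is at least four, and $V/e$ omits at most one point of $\sD_5$.
If $r=7$, it is at least six, and $V/e=\sW_6$ has only five points outside $\sD_5$.
In either case, some doubled point lies in a union of two vertex-disjoint digons of $V/e$.
This union is an even set, so any choice of preimages of its four vectors has sum congruent to $0$ or $e$ modulo $2\Lambda$.
Changing the preimage of the doubled point changes the sum by $e$.
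Hence $V$ has an even set of size four, a contradiction.
\end{proof}

By Lemma~\ref{convex} and Proposition~\ref{root flats}$(i)$, there are no squares, $x(V|F)=1$, and $\delta(e_i)=3+n_i$ for each $i\in\{1,2\}$.

\begin{claim}\label{one aligned}
$V/e_1$ or $V/e_2$ is aligned.
\end{claim}
\begin{proof}
First suppose that $n_2=n$.
By Lemma~\ref{width}$(ii)$, the elements $p_1,\dots,p_n$ of $R$ whose fibres contain an $e_2$-pair form a basis, and all other elements have the form $\pm p_i\pm p_j$.
The resulting signed graph has no negative cycle, because $R$ is unimodular.
So we may sign the $p_i$ so that all other elements have the form $p_i-p_j$.

Extend the second coordinate to a functional $\ell$ that takes the values $\pm\half$ on each of these $e_2$-pairs.
By Lemma~\ref{width}, $\ell(S_{p_i})\subseteq\{0,\pm\half\}$, and $\ell$ vanishes on the other fibres.
The map $v\mapsto(2\ell(v),v+\Lambda_F)$ identifies $\Lambda/\bZ e_1$ with $\bZ\oplus(\Lambda/\Lambda_F)$.
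It shows that $V/e_1$ is aligned, with
$$X_0=\{(0,0),(1,0),(-1,0)\}\quad\text{and}\quad X=X_0\cup\{(0,p_i)\colon i\le n\}.$$

By symmetry, we may now assume that $n_1,n_2<n$.
Then~\eqref{induction} applies to both $e_1$ and $e_2$.
The excess of a standard or exceptional system is at most its rank, so $x(V/e_2)\le r-1$.
By~\eqref{drop}, $\delta(e_2)\ge5$, so $n_2\ge2$.
Two $e_2$-pairs in different fibres map to even sets of size two in $\si(V/e_1)$.
Their spans are distinct, and meet in the image of $F$.
By Lemma~\ref{exceptional}, $\si(V/e_1)$ is not exceptional, so it is standard.
If its pyramid had $b\ne d$, then by Lemma~\ref{paths}, both even sets would be $\{a-c,b-d\}$ up to signs.
So $b=d$, and the same lemma shows that both spans contain $a-c$.
Thus $V/e_1$ is aligned, with $X_0=\{a,b,c\}$.
\end{proof}

Since $x(V)-x(V|F)\ge3$, it follows from~\ref{one aligned} and Proposition~\ref{lift}$(ii)$ that $V$ is standard, a contradiction.
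\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The columns of $A$ and their negatives form a simple system in $\bZ^r$ with excess at least four, so Theorem~\ref{restatement} applies.
If this system is standard, then $(i)$ holds, by the description of pyramids in Section~\ref{max matroids}.
If it is exceptional, then $(ii)$ holds, by Lemma~\ref{exceptional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main matroids}]
Each simple $2$-modular matroid is represented by a simple system.
Lemma~\ref{small flats} gives $(i)$.
If $r\le4$, then no standard system has excess more than three.
So by Theorem~\ref{restatement}, the largest excess is at most three, and every simple system of excess three is maximal.
Proposition~\ref{low rank} now gives $(ii)$ and $(iii)$, as the matroid of $\sB_3$ is the rank-$3$ ternary Dowling geometry.

If $r\ge5$, then $\binom{r+2}{2}-2\ge\binom{r+1}{2}+4$, so Theorem~\ref{main} applies to every matroid in question.
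Since $T_5$ and $T'_5$ have $19$ elements and $T_6$ and $T'_6$ have $26$, we obtain $(iv)$, $(v)$, and the list in rank five.
All single-element deletions of $M(W_5)$ are isomorphic, because signed permutations act transitively on $\sD_5$.
Finally, the matroids in each list are distinguished by their numbers of $4$-point lines, as in the proof of Proposition~\ref{sharp}.
\end{proof}

\end{document}
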